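\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{{\bf Z}}
\newcommand{\R}{{\bf R}}
\newcommand{\T}{{\bf T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\hS}{\widehat{{\bf S}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\subjclass[2020]{Primary~81U40, Secondary~47A40, 39A12}
\keywords{Quantum walk, Discrete Schr\"odinger operator, S-matrix, Inverse scattering}

\title[Inverse scattering with power-decaying perturbations]
{Inverse scattering for quantum walks and discrete Schr\"odinger operators with power-decaying perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}
\baselineskip 14pt

\begin{abstract}
We prove that scattering data on $\Z^d$ determine perturbations which decay only like a power.
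For a penetrable quantum walk whose coin tends to the identity at any short-range rate, the scattering operator determines the coin up to a gauge transformation.
For the discrete Schr\"odinger operator with $d\geq 2$ and $V(x)=O(|x|^{-\rho})$, $\rho>\max\{2,(d+1)/2\}$, the potential is determined by the S-matrices along any sequence of energies tending to the center of the band.
In odd dimensions the single energy $0$ suffices, and the potential depends H\"older continuously on the S-matrix.
No smallness, regularity or analyticity is assumed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Wave operators for position-dependent quantum walks (QWs) on $\Z$ were constructed by Suzuki \cite{Su} and Richard et al.\ \cite{RST}.
Morioka \cite{Mo} developed the stationary theory and identified the S-matrix in the asymptotics of generalized eigenfunctions.
Komatsu et al.\ \cite{KKMS} did the same for finite rank perturbations of the free walk in higher dimensions.
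Once the S-matrix is available, the basic question is whether it determines the system.

For $-\Delta+V$ on $\R^d$, $d\geq 2$, the answer is classical.
The high energy limit of the scattering operator determines $V$.
This was found by Faddeev \cite{Fa1}, and it holds for all short-range potentials (see Enss-Weder \cite{EW}).
At one fixed energy, Novikov \cite{No} proved uniqueness for exponentially decaying potentials in $\R^3$.
On the other hand, Grinevich-Novikov \cite{GN} constructed non-zero Schwartz potentials in $\R^2$ which are invisible at a given energy.

On a lattice the spectrum is bounded, so there is no high energy limit.
The inverse problem for discrete Schr\"odinger operators goes back to Eskina \cite{Es}.
Isozaki-Korotyaev \cite{IK} recovered finitely supported potentials on $\Z^d$ from the S-matrix at all energies, by continuation to large complex energies.
Isozaki-Morioka \cite{IM} recovered them from one energy, by reducing the problem to a bounded domain with a Rellich type theorem.
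Other lattices are treated by Ando \cite{An} and Ando et al.\ \cite{AIM}, again for finitely supported perturbations.
Neither analytic continuation nor reduction to a bounded domain is available for a potential which decays like a power.
To our knowledge, uniqueness has been open for such potentials for every power, even when the S-matrix is given at all energies.
We know of no corresponding result for multi-dimensional QWs either.

\subsection{Models}
Let $d\geq 1$, $\mathcal{E}=\{\pm e_1,\ldots,\pm e_d\}$ and $\cH=\ell^2(\Z^d;{\bf C}^{\mathcal{E}})$, with the standard basis $\delta_{x,e}$.
The shift is given by $S\delta_{x,e}=\delta_{x+e,e}$.
The coin $C$ is the multiplication by unitary matrices $C(x)=[C(x)_{e,e'}]_{e,e'\in\mathcal{E}}$.
The QW is $U=SC$, and the free QW is $S$ as in \cite{KKMS}.
We assume the following.

\medskip

{\bf (A-1)} $\|C(x)-1\|\leq K\la x\ra^{-1-\epsilon_0}$ for some constants $K,\epsilon_0>0$.

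{\bf (A-2)} For every $x\in\Z^d$ and $\gamma\in\{\pm1\}^d$, the principal minor of $C(x)$ with the indices $\gamma_1e_1,\ldots,\gamma_de_d$ is not zero.

\medskip

By (A-1), the condition (A-2) restricts only finitely many coins.
For $d=1$ it is the condition (A-2) of \cite{Mo}.
Since $\sum_t\|(C-1)S^t\delta_{x,e}\|<\infty$, the wave operators
$$
W_{\pm}=\mathop{\rm s\mbox{-}lim}_{t\to\pm\infty}U^{-t}S^t
$$
exist.
They are isometries, and $UW_{\pm}=W_{\pm}S$.
The scattering operator is ${\bf S}=W_+^*W_-$.

The second model is the discrete Schr\"odinger operator on $\ell^2(\Z^d)$, $d\geq 2$:
$$
H=H_0+V,\qquad (H_0u)(x)=\sum_{e\in\mathcal{E}}u(x+e).
$$
The spectrum of $H_0$ is $[-2d,2d]$.
We assume the following.

\medskip

{\bf (B)} $V$ is real, and $|V(x)|\leq K\la x\ra^{-\rho}$ for some $K>0$ and $\rho>\max\{2,(d+1)/2\}$.

\medskip

The S-matrix of $H$ at the energy $E$ is denoted by $\hS(E)$.
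Its definition is recalled in \S 5.
The energy $0$ is a threshold of $H_0$ exactly when $d$ is even.

\subsection{Purpose, summary of results and plan of the paper}
We solve the uniqueness problem for both models.
Primes refer to a second coin or potential which satisfies the same assumptions.

\begin{itemize}
\item Two QWs satisfy ${\bf S}={\bf S}'$ if and only if they are gauge equivalent (Theorem \ref{thm_QW}).
\item If $\hS(E_j)=\hS'(E_j)$ for a sequence of non-threshold energies $E_j\to0$, then $V=V'$ (Theorem \ref{thm_main}).
In particular, the scattering operator determines the potential.
\item If $d$ is odd, then $\|V-V'\|_{\ell^\infty}\leq\kappa\|\hS(0)-\hS'(0)\|^{\vartheta}$, where $\kappa,\vartheta>0$ depend only on $d,K,\rho$ (Theorem \ref{thm_stab}).
\end{itemize}

The last statement differs from the situation in $\R^d$.
There, fixed energy uniqueness can fail in the Schwartz class \cite{GN}, and H\"older stability fails even for compactly supported potentials \cite{Is}.

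The proofs use the diagonal layers $x_1+\cdots+x_d=n$.
The free QW moves each of its components by exactly one layer per step.
Therefore a suitable combination of $W_+$ and $W_-$ is triangular with respect to the layers.
For $H_0$, waves of energy $E\neq0$ are evanescent across the layers for an open set of tangential momenta.
At $E=0$ this set disappears, and $H_0$ has tempered fundamental solutions supported on one side of a layer.
The Lippmann-Schwinger equation then becomes a Volterra equation, and there are generalized eigenfunctions which vanish in a half-space.
They yield a Gronwall inequality for the restrictions of $V'-V$ to the layers, which allows us to strip the layers starting from infinity.

In \S 2, we fix the functional spaces.
The QW is treated in \S 3.
In \S 4, we construct the one-sided Green operators of $H_0$ and approximate them from nearby energies.
In \S 5, we relate them to the S-matrix.
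The results on potentials are proved in \S 6.
An integral estimate is given in the appendix.

\subsection{Remark}
Several ingredients have well-known origins.
Triangular transformation operators come from the Gelfand-Levitan-Marchenko theory.
Their multi-dimensional versions and direction-dependent Green functions are due to Faddeev \cite{Fa2}.
For hyperbolic systems, see Nizhnik \cite{Ni}.
The case $d=1$ of Theorem \ref{thm_QW} is essentially the injectivity of the nonlinear Fourier transform on $\ell^1$ (see Tao-Thiele \cite{TT}).
Lemma \ref{lem_small} is a form of Kato's small coupling argument \cite{Ka}.
Solutions which vanish on one side of a diagonal were used in bounded domains by Curtis-Morrow \cite{CM} and in \cite{IM}.
The eigenvalue problem for infinitely supported potentials is studied in \cite{AIM2}, \cite{LMT} and \cite{GL}, but we do not use these results.

The rate in (A-1) is optimal, since $W_{\pm}$ do not exist for $C(x)=e^{i/\la x\ra}$.
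The condition (A-2) cannot be omitted: coins which reverse every direction on the boundary of a cube hide its interior.
We do not treat QWs with a general limiting coin, nor potentials with $1<\rho\leq\max\{2,(d+1)/2\}$.

The center of the band is distinguished already in the Born approximation.
If $\xi$ and $\xi'$ have the same energy $E\neq0$, then $\xi-\xi'$ stays away from $(\pi,\ldots,\pi)$.
Hence the linearization of $V\mapsto\hS(E)$ at $V=0$ has a kernel in the space of rapidly decreasing potentials.

\subsection{Notation}
We put $\la x\ra=(1+|x|^2)^{1/2}$ and $\T=\R/2\pi\Z$.
The Fourier series of $f$ is $\widehat f(\xi)=\sum_xe^{-ix\cdot\xi}f(x)$.
The spaces $L^q(\T^j)$ are taken with the normalized Haar measure.
For a finite complex measure $\nu$ on a torus, $|\nu|$ is its total variation and $\check\nu(x)=\int e^{ix\cdot\xi}d\nu(\xi)$.
The space $\ell^{2,s}$ has the norm $\|\la x\ra^sf\|_{\ell^2}$.
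Positive constants are denoted by $\kappa$.

\section{Preliminaries}

\subsection{Gronwall inequality}

\begin{lemma}\label{lem_gron}
Let $y_n,b_n,\epsilon_n\geq0$ be summable sequences on $\Z$.
If $y_n\leq b_n+\epsilon_n\sum_{j>n}y_j$ for all $n\geq m$, then
$$
\sum_{n\geq m}y_n\leq\exp\Big(\sum_n\epsilon_n\Big)\sum_{n\geq m}b_n .
$$
The same holds with the order of $\Z$ reversed.
\end{lemma}

Proof.
The tails $Y_n=\sum_{j\geq n}y_j$ satisfy $Y_n\leq b_n+(1+\epsilon_n)Y_{n+1}$ and tend to $0$ as $n\to\infty$.
It suffices to iterate this inequality.
\qed

\subsection{Layers and functional spaces}
The rest of this section is needed only for $H$.
We use the coordinates
$$
n=x_1+\cdots+x_d\in\Z,\qquad z=(x_1,\ldots,x_{d-1})\in\Z^{d-1},
$$
and we write $u_n(z)=u(x)$.
Then
$$
(H_0u)_n=Au_{n+1}+A^*u_{n-1},\qquad (Af)(z)=f(z)+\sum_{j<d}f(z+e_j).
$$
The symbol of $A$ is
$$
a(\theta)=1+\sum_{j<d}e^{i\theta_j}=|a(\theta)|e^{i\alpha(\theta)},\qquad\theta\in\T^{d-1}.
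$$
In the dual coordinates $k=\xi_d$, $\theta_j=\xi_j-\xi_d$, we have $x\cdot\xi=z\cdot\theta+nk$.
The symbol of $H_0$ is
\begin{equation}\label{eq_symbol}
h(\xi)=2\sum_{j=1}^d\cos\xi_j=2|a(\theta)|\cos(k+\alpha(\theta)).
\end{equation}
We fix $\theta_0$ with $a(\theta_0)=0$, for instance by using the $d$-th roots of unity.

Put $p=1$ if $d=2$.
By (B), we can choose $\delta\in(0,1)$, and $p\in(1,2)$ if $d\geq3$, such that
\begin{equation}\label{eq_param}
\rho-3\delta>1+(d-1)/p .
\end{equation}
We introduce two norms for functions on a layer.
\begin{itemize}
\item If $d\geq3$, we put $\|f\|_Y=\|\widehat f\|_{L^{p'}}$ with $p'=p/(p-1)$, and $\|u\|_X=|\nu|$ for $u=\check\nu$.
\item If $d=2$, we put $\|f\|_Y=\|f\|_{\ell^1}$ and $\|u\|_X=\|u\|_{\ell^\infty}$.
\end{itemize}
The inequalities of Hausdorff-Young and Young give
\begin{equation}\label{eq_norms}
\|f\|_{\ell^\infty}\leq\|f\|_Y\leq\|f\|_{\ell^p},\qquad
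\|u\|_{\ell^\infty}\leq\|u\|_X,\qquad
\|fu\|_Y\leq\|f\|_Y\|u\|_X .
\end{equation}
Moreover, $\|e^{iz\cdot\theta}\|_X=1$ and $\|e^{iz\cdot\theta}f\|_Y=\|f\|_Y$.

Let $\cX$ and $\cY$ be the Banach spaces of functions on $\Z^d$ with the norms
$$
\|u\|_{\cX}=\sup_x\la x\ra^{-\delta}|u(x)|,\qquad
\|f\|_{\cY}=\sup_x\la x\ra^{\rho-\delta}|f(x)| .
$$
The multiplication by $V$ maps $\cX$ into $\cY$.
Functions which are $O(\la x\ra^{\delta/2})$ with a common constant form a compact subset of $\cX$.
By (\ref{eq_param}), we have $\cY\subset\ell^{2,s}$ with $s=1/2+\delta$, and
\begin{equation}\label{eq_layer}
\|f_n\|_{\ell^p}\leq\kappa\la n\ra^{-1-2\delta}\|f\|_{\cY}.
\end{equation}
Since (\ref{eq_param}) is strict, these facts persist when $\rho$ is slightly decreased.
For $d\geq3$, they also persist when $p$ is slightly decreased.

\subsection{Free resolvent}
Let $M_E=\{\xi\in\T^d\ ;\ h(\xi)=E\}$.
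We call $E\in(-2d,2d)$ \textit{regular} if it is not one of the critical values $2d-4j$, $j\in\Z$, of $h$.
All $E$ with $0<|E|\leq1/2$ are regular, and $0$ is regular when $d$ is odd.
For regular $E$, we equip $M_E$ with the measure $d\mu_E=(2\pi)^{-d}|\nabla h|^{-1}dS$, and we put
$$
\Gamma_Ef=\widehat f\,\big|_{M_E},\qquad
(\Gamma_E^*\phi)(x)=\int_{M_E}e^{ix\cdot\xi}\phi(\xi)\,d\mu_E(\xi).
$$
We use the following standard facts for $s>1/2$ (see \cite{BS}, \cite{IK}).
The trace $\Gamma_E:\ell^{2,s}\to L^2(M_E)$ is bounded.
The limit $R_0(E)=(H_0-E-i0)^{-1}$ exists as a bounded operator from $\ell^{2,s}$ to $\ell^{2,-s}$, and
\begin{equation}\label{eq_im}
\mathrm{Im}\,(R_0(E)f,f)=\pi\|\Gamma_Ef\|^2,\qquad f\in\ell^{2,s}.
\end{equation}

\section{Position-dependent QW}

\subsection{A triangular combination of the wave operators}
Fix $\gamma\in\{\pm1\}^d$.
Let $\Pi_n$ be the projection of $\cH$ onto the layer $\gamma\cdot x=n$.
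Let $\cH_m$ be the space of states supported in $\gamma\cdot x\leq m$.
We denote by $P_{\pm}$ the projection onto the components $e$ with $\gamma\cdot e=\pm1$.
By (A-1), the numbers $\epsilon_n=\|\Pi_n(C-1)\|$ are summable.
We define
$$
J=W_-P_++W_+P_- .
$$

\begin{lemma}\label{lem_small}
We have $J\cH_m\subset\cH_m$ for all $m$.
If $\eta:=\sum_{n\leq m}\epsilon_n\leq1/4$, then $J\cH_m=\cH_m$.
\end{lemma}

Proof.
Let $T$ be a positive integer.
For $\psi\in P_+\cH_m$, we put $\Psi(t)=U^{t+T}S^{-T}\psi$, $-T\leq t\leq0$.
For $\psi\in P_-\cH_m$, we put $\Psi(t)=U^{t-T}S^{T}\psi$, $0\leq t\leq T$.
The operators $U^{\pm1}$ map $\cH_n$ into $\cH_{n+1}$, while $S^{\mp T}P_{\pm}\cH_m\subset\cH_{m-T}$.
Hence $\Psi(t)\in\cH_m$ in both cases.
Since $\Psi(0)\to J\psi$ as $T\to\infty$, the first assertion follows.

In the two cases, Duhamel's formula reads
\begin{equation}\label{eq_duh}
\Psi(t)=S^t\psi\pm\sum_{n\leq m}\sum_{s\in I_t}S^{t-s}f_n(s),\qquad f_n(s)=\Pi_n(C-1)\Psi(s),
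\end{equation}
with $I_t=[-T,t)$ and $I_t=[t,T)$, respectively.
The shift moves the range of $P_{\pm}$ by exactly $\pm1$ layer.
Consequently, for every layer $j$ and every finite family $f(s)$ supported in one common layer, we have
\begin{gather*}
\sum_t\|\Pi_jS^t\psi\|^2\leq\|\psi\|^2,\qquad
\Big\|\sum_sS^{-s}f(s)\Big\|^2=\sum_s\|f(s)\|^2,\\
\sum_t\Big\|\Pi_j\sum_{s\in I_t}S^{t-s}f(s)\Big\|^2\leq\sum_s\|f(s)\|^2 .
\end{gather*}
For the last inequality, note that only one value of $t-s$ contributes to each of the ranges of $P_+$ and $P_-$.

Put $N=\sup_j(\sum_t\|\Pi_j\Psi(t)\|^2)^{1/2}$.
This is finite, and $\sum_s\|f_n(s)\|^2\leq\epsilon_n^2N^2$.
Thus (\ref{eq_duh}) gives $N\leq\|\psi\|+\eta N$ and $\|\Psi(0)-\psi\|\leq\eta N\leq\|\psi\|/3$.
Letting $T\to\infty$ and adding the two cases, we obtain $\|J-1\|\leq\sqrt2/3$ on $\cH_m$.
Therefore $J$ is invertible on $\cH_m$.
\qed

\begin{lemma}\label{lem_onto}
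We have $J\cH_m=\cH_m$ for all $m\in\Z$.
\end{lemma}

Proof.
By Lemma \ref{lem_small} and induction on $m$, it suffices to show that $\Pi_mJ$ maps $\Pi_m\cH$ onto itself.
Put $C_{\pm}=P_{\pm}CP_{\pm}$.
By (A-1) and (A-2), $C_{\pm}$ has a bounded inverse on $P_{\pm}\cH$.
Let $\psi\in\Pi_m\cH$.
A path from the layer $m-t$ to the layer $m$ in $t$ steps has to go up at every step.
Hence
\begin{align*}
\Pi_mU^tS^{-t}P_+\psi&=(SC_+S^{-1})(S^2C_+S^{-2})\cdots(S^tC_+S^{-t})P_+\psi,\\
\Pi_mU^{-t}S^{t}P_-\psi&=C^*(S^{-1}C_-^*S)\cdots(S^{1-t}C_-^*S^{t-1})P_-\psi .
\end{align*}
On $P_{\pm}\Pi_m\cH$, the $j$-th factor in parentheses is invertible and differs from the identity by at most $\epsilon_{m-j}$.
So the products converge in norm to invertible operators $B_{\pm}$ on $P_{\pm}\Pi_m\cH$, and
$$
\P\!\!\!\phantom{}\hspace{-0.3em}\phantom{}\Pi_mJ\psi=B_+P_+\psi+C^*B_-P_-\psi .
$$
The $P_-$ component of the right-hand side is $C_-^*B_-P_-\psi$, which can be prescribed.
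The $P_+$ component can then be prescribed by the choice of $P_+\psi$.
\qed

\subsection{Determination of the coin}
A \textit{gauge transformation} is an operator $g\delta_{x,e}=g(x,e)\delta_{x,e}$ such that $|g(x,e)|=1$ and $g(x+te,e)\to1$ as $t\to\pm\infty$, for all $x$ and $e$.

\begin{theorem}\label{thm_QW}
Let $d\geq1$, and suppose that the coins $C$ and $C'$ satisfy (A-1) and (A-2).
Then ${\bf S}={\bf S}'$ if and only if $U'=gUg^{-1}$ for a gauge transformation $g$, that is,
$$
C'(x)_{e,e'}=g(x+e,e)\,C(x)_{e,e'}\,\overline{g(x,e')} .
$$
\end{theorem}

Proof.
If $U'=gUg^{-1}$, then $W'_{\pm}=gW_{\pm}$ and ${\bf S}'={\bf S}$.

Conversely, suppose ${\bf S}={\bf S}'$.
Since
$$
\|W_-\phi+W_+\psi\|^2=\|\phi\|^2+\|\psi\|^2+2\,\mathrm{Re}\,({\bf S}\phi,\psi),
$$
the formula $g(W_-\phi+W_+\psi)=W'_-\phi+W'_+\psi$ defines an isometry.
Its domain and range are dense by Lemma \ref{lem_onto}.
Hence $g$ extends to a unitary operator on $\cH$, which satisfies $gW_{\pm}=W'_{\pm}$ and $gU=U'g$.

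For each $\gamma$, we have $gJ=J'$, so that $g\cH_m=gJ\cH_m=J'\cH_m=\cH_m$ for all $m$.
Being unitary, $g$ commutes with the projections onto all the layers.
The projection onto a single site is a product of such projections, taken over all $\gamma$.
Thus $g$ preserves the space of states at each site $x$.
Both $U$ and $U'$ map this space onto the span of $\{\delta_{x+e,e}\}_{e\in\mathcal{E}}$, so $g$ preserves this span as well.
The intersection of the span with the space at the site $x+e$ is ${\bf C}\delta_{x+e,e}$.
Therefore $g$ is diagonal.
Finally,
$$
\|(g-1)S^t\psi\|=\|gU^{-t}S^t\psi-U'^{-t}S^t\psi\|\to0,\qquad t\to\pm\infty,
$$
which shows that $g(x+te,e)\to1$.
\qed

\section{Green operators of the discrete Laplacian}

\subsection{One-sided Green operators}
This section is devoted to the following theorem.

\begin{theorem}\label{thm_green}
There exist compact operators $G^{\pm}$ and $G_E^{\pm}$ from $\cY$ to $\cX$, where $E$ is regular and $|E|\leq1/2$, with the following properties.\\
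(1) We have $(G^{\pm}f)_n=\sum_{\pm(n-j)>0}g^{\pm}_{n-j}f_j$, where the operators $g_n^{\pm}$ on a layer satisfy
$$
\|g_n^{\pm}f\|_X\leq\kappa\|f\|_Y,\qquad\|Ag_n^{\pm}f\|_Y\leq\|f\|_Y,\qquad Ag_1^+=1 ,
$$
and $\kappa$ is independent of $n$.\\
(2) For $f\in\cY$, we have $G_E^{\pm}f-R_0(E)f=\check\nu$, where $\nu$ is a measure on $M_E$ with $|\nu|\leq\kappa(E)\|f\|_{\cY}$.
If $\Gamma_Ef=0$, then $\nu=0$.\\
(3) $G_E^{\pm}\to G^{\pm}$ in the operator norm as $E\to0$.
If $d$ is odd, $G_0^{\pm}=G^{\pm}$.
\end{theorem}

We start from the equation
$$
b(v_{n+1}+v_{n-1})-\lambda v_n=\delta_{n,0},\qquad b>0,\quad\lambda\in\R,\quad|\lambda|\neq2b .
$$
In the \textit{open} case $|\lambda|<2b$, we write $\lambda=2b\cos\sigma$ with $0<\sigma<\pi$, and we put $\zeta=e^{-i\sigma}$.
In the \textit{closed} case $|\lambda|>2b$, we let $\zeta\in(-1,1)$ solve $b(\zeta+\zeta^{-1})=\lambda$.
The resolvent kernel at $\lambda+i0$ is
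$$
r_n(b,\lambda)=\frac{\zeta^{|n|}}{b(\zeta-\zeta^{-1})} .
$$
We define two more solutions $s_n^{\pm}(b,\lambda)$.
In the closed case, we put $s_n^{\pm}=r_n$.
In the open case, we put
$$
s_n^{\pm}=\frac{\sin(|n|\sigma)}{b\sin\sigma}\quad\text{for }\pm n>0,\qquad s_n^{\pm}=0\quad\text{for }\pm n\leq0,
$$
and a direct computation gives
\begin{equation}\label{eq_diff}
s_n^{\pm}-r_n=-\frac{ie^{\pm in\sigma}}{2b\sin\sigma},\qquad n\in\Z .
\end{equation}
In both cases,
\begin{equation}\label{eq_bound}
|r_n|,\ |s_n^{\pm}|\leq2\,|\lambda^2-4b^2|^{-1/2}.
\end{equation}
The same bound holds for the resolvent kernel at $\lambda+i\epsilon$, $\epsilon>0$.
This justifies the passage to the boundary value of the resolvent under the integrals below.

\subsection{Proof of Theorem \ref{thm_green} for $d\geq3$}
For $|E|\leq1/2$, let $g^{\pm}_{E,n}$ be the Fourier multiplier on a layer with the symbol $e^{-in\alpha}s_n^{\pm}(|a|,E)$.
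We put $(G_E^{\pm}f)_n=\sum_jg^{\pm}_{E,n-j}f_j$.
By (\ref{eq_bound}) and Lemma \ref{lem_app}, the symbols are bounded in $L^q(\T^{d-1})$ for some $q\in(p,2)$, uniformly in $E$ and $n$.
H\"older's inequality gives $\|g^{\pm}_{E,n}f\|_X\leq\kappa\|f\|_Y$.
By (\ref{eq_norms}) and (\ref{eq_layer}), $G_E^{\pm}$ is bounded from $\cY$ to $\ell^\infty$, and hence compact from $\cY$ to $\cX$.

The definition makes sense at $E=0$ for even $d$ as well.
We put $G^{\pm}=G_0^{\pm}$ and $g_n^{\pm}=g_{0,n}^{\pm}$.
At $E=0$, almost every $\theta$ is open and $\sigma=\pi/2$.
So the symbol of $g_n^{\pm}$ vanishes for $\pm n\leq0$, and it equals $e^{-in\alpha}|a|^{-1}\sin(|n|\pi/2)$ for $\pm n>0$.
This proves the assertion (1).

The operator $R_0(E)$ is given in the same way by the symbols $e^{-in\alpha}r_n(|a|,E)$.
By (\ref{eq_symbol}), $M_E$ consists, up to a null set, of the two sheets $k=\pm\sigma-\alpha$ over the open values of $\theta$.
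On each sheet,
\begin{equation}\label{eq_mu}
d\mu_E=\frac{d\theta}{(2\pi)^d\,2|a|\sin\sigma}.
\end{equation}
Let $\chi_{\pm}$ be the characteristic functions of the sheets.
Then (\ref{eq_diff}) gives
\begin{equation}\label{eq_GR}
G_E^{\pm}=R_0(E)-2\pi i\,\Gamma_E^*\chi_{\pm}\Gamma_E ,
\end{equation}
first on finitely supported functions and then on $\cY$ by truncation.
This proves the assertion (2).

Let $\Delta_n(E)$ be the $L^p$ norm of the symbol of $g^{\pm}_{E,n}-g^{\pm}_n$.
It is bounded uniformly in $n$ and $E$.
For fixed $n$, the symbol tends to $0$ almost everywhere as $E\to0$, and it is bounded in $L^q$.
Hence $\Delta_n(E)\to0$.
Using (\ref{eq_layer}), we obtain
$$
\|G_E^{\pm}-G^{\pm}\|_{\cY\to\cX}\leq\kappa\sup_{n,j}\la n\ra^{-\delta}\la j\ra^{-\delta}\Delta_{n-j}(E)\to0 .
$$
This proves the assertion (3).
\qed

\subsection{Proof of Theorem \ref{thm_green} for $d=2$}
Now $1/|a|$ is not integrable, so we separate the variables along a coordinate axis.
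We identify convolution operators with their kernels.
Put
\begin{equation}\label{eq_G2}
G^+(x)=\frac1{2\pi}\int_{\T}e^{ix_2\xi_2}s^+_{x_1}(1,-2\cos\xi_2)\,d\xi_2,\qquad G^-(x)=G^+(-x).
\end{equation}
For $x_1>0$, we have
$$
s^+_{x_1}(1,-2\cos\xi_2)=(-1)^{x_1-1}\sum_{j=0}^{x_1-1}e^{i(x_1-1-2j)\xi_2}.
$$
Therefore $G^+(x)=(-1)^{x_1-1}$ if $|x_2|<x_1$ and $x_1+x_2$ is odd, and $G^+(x)=0$ otherwise.
In the layer coordinates, $g_n^{\pm}$ vanishes unless $n$ is odd and $\pm n>0$.
In that case, it is the convolution with the sequence $(-1)^{z-1}$ restricted to $\pm(z-n/2)>0$.
Applying $A$ to this sequence leaves a single entry $\pm1$.
For $g_1^+$, this is the entry $1$ at $z=0$.
The assertion (1) follows.

Let $0<E\leq1/2$.
Define $\xi_*\in(0,\pi)$ by $2+2\cos\xi_*=E$, so that $(0,\xi_*)\in M_E$.
We put
\begin{equation}\label{eq_GE2}
G_E^+(x)=\frac1{2\pi}\int_{\T}e^{ix_2\xi_2}s^+_{x_1}(1,E-2\cos\xi_2)\,d\xi_2+\frac14e^{ix_2\xi_*}.
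\end{equation}
The kernel of $R_0(E)$ is the same integral with $r_{x_1}$ in place of $s^+_{x_1}$.
By (\ref{eq_diff}), the kernel of $G_E^+-R_0(E)$ is $\check\nu_E$ for a finite measure $\nu_E$ on $M_E$.
As $\cY\subset\ell^1$, the assertion (2) holds with $\nu=\widehat f\,\nu_E$.

The open values are $|\xi_2|<\xi_*$.
For these,
$$
4\sin^2\sigma=2(\cos\xi_2-\cos\xi_*)(2+E-2\cos\xi_2)\geq\kappa\,(\xi_*-|\xi_2|)^2\xi_2^2
$$
and $|s^+_{x_1}|\leq\min\{|x_1|,1/\sin\sigma\}$.
Hence their contribution to (\ref{eq_GE2}) is $O(\log(2+|x|))$ uniformly in $E$.
It converges pointwise to $G^+(x)$ as $E\to0$.

For the closed values, we write $\xi_2=\pi+t$.
Then $4\sin^2(t/2)<E$, and their contribution is
$$
-\frac{(-1)^{x_2}}{2\pi}\int_{4\sin^2(t/2)<E}\frac{e^{ix_2t}\,\zeta^{|x_1|}\,dt}{\sqrt{(E-4\sin^2(t/2))(E+2+2\cos t)}} .
$$
Here $0<\zeta<1$, and $\zeta\to1$ uniformly as $E\to0$.
After scaling $t$ by $\sqrt E$, we see that this term is uniformly bounded and converges pointwise to $-(-1)^{x_2}/4$.
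The limit is cancelled by the last term in (\ref{eq_GE2}), because $\xi_*\to\pi$.
Consequently,
\begin{equation}\label{eq_conv2}
|G_E^+(x)|\leq\kappa\la x\ra^{\delta/2},\qquad G_E^+(x)\to G^+(x)\quad\text{as }E\to0.
\end{equation}

For $E<0$, we put $G_E^+(x)=-(-1)^{x_1+x_2}G^+_{-E}(x)$.
The same substitution leaves $G^+$ unchanged and turns $R_0(-E)$ into $(H_0-E+i0)^{-1}=R_0(E)-2\pi i\Gamma_E^*\Gamma_E$.
So the assertion (2) and (\ref{eq_conv2}) remain valid.
Finally, we put $G_E^-(x)=G_E^+(-x)$, noting that the kernel of $R_0(E)$ is even.
Since $\sum_y\la y\ra^{\delta}|f(y)|\leq\kappa\|f\|_{\cY}$, the bound in (\ref{eq_conv2}) gives the compactness, and
$$
\|G_E^{\pm}-G^{\pm}\|_{\cY\to\cX}\leq\kappa\sup_{x,y}\la x\ra^{-\delta}\la y\ra^{-\delta}|(G_E^{\pm}-G^{\pm})(x-y)|\to0 .
$$
This proves the assertion (3).
\qed

\section{Generalized eigenfunctions and scattering matrix}

\subsection{Lippmann-Schwinger equations near the center of the band}

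\begin{lemma}\label{lem_inv}
The operators $1+G^{\pm}V$ are invertible on $\cX$.
If $E$ is regular and $|E|$ is small, then $1+G_E^{\pm}V$ and $1+R_0(E)V$ are invertible on $\cX$.
Moreover, $(1+G_E^{\pm}V)^{-1}\to(1+G^{\pm}V)^{-1}$ in norm as $E\to0$.
\end{lemma}

Proof.
By Theorem \ref{thm_green}, all these operators are compact perturbations of the identity.
Suppose $u=-G^{\pm}Vu$, and put $f=Vu\in\cY$.
By (\ref{eq_norms}) and Theorem \ref{thm_green} (1),
$$
\|f_n\|_Y\leq\kappa\|V_n\|_Y\sum_{\pm(n-j)>0}\|f_j\|_Y .
$$
Lemma \ref{lem_gron} gives $f=0$, and so $u=0$.
Thus $1+G^{\pm}V$ is invertible.
The statements on $G_E^{\pm}$ now follow from Theorem \ref{thm_green} (3).

Suppose $u=-R_0(E)Vu$, and put $f=Vu\in\ell^{2,s}$.
Then $(R_0(E)f,f)=-(u,Vu)$ is real, so $\Gamma_Ef=0$ by (\ref{eq_im}).
Theorem \ref{thm_green} (2) gives $u=-G_E^+Vu$.
Hence $u=0$.
\qed

\medskip

For $E$ as in Lemma \ref{lem_inv}, we define
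$$
T(E)=\Gamma_EV(1+R_0(E)V)^{-1}:\cX\to L^2(M_E),\qquad
\hS(E)=1-2\pi i\,T(E)\Gamma_E^* .
$$
Note that $\Gamma_E^*$ maps $L^2(M_E)$ into $\ell^\infty\subset\cX$, and that the generalized eigenfunction $(1+R_0(E)V)^{-1}\Gamma_E^*\phi$ belongs to $\ell^{2,-s}$.
So this is the usual stationary formula for the S-matrix.
For almost every such $E$, $\hS(E)$ is the fiber of the scattering operator of the pair $H,H_0$ in the spectral representation of $H_0$ (see \cite{Ya}, \cite{IK}).

\subsection{Comparison of two potentials}
From now on, $V$ and $V'$ satisfy (B), and $Q=V'-V$.

\begin{lemma}\label{lem_data}
Let $E$ be regular and so small that Lemma \ref{lem_inv} applies to $V$ and $V'$.
Let $\nu_0$ be a measure on $M_E$ with $|\nu_0|\leq1$, and put $u=(1+G_E^+V)^{-1}\check\nu_0$.
Then there exists $F\in\cY$ such that
$$
F+V'R_0(E)F=Qu,\qquad\|F\|_{\cY}\leq\kappa,\qquad
\|\Gamma_EF\|\leq\kappa\|\hS(E)-\hS'(E)\|^{\vartheta_1}.
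$$
Here $\vartheta_1=2\delta/(d-1+2\delta)$.
The constant $\kappa$ depends on $V$ and $V'$ only through $K$ and the norms of the inverses in Lemma \ref{lem_inv}.
\end{lemma}

Proof.
By Theorem \ref{thm_green} (2), $u+R_0(E)Vu=\check\nu$ for a measure $\nu$ on $M_E$ with $|\nu|\leq\kappa$.
We put
$$
u'=(1+R_0(E)V')^{-1}\check\nu,\qquad F=V'u'-Vu .
$$
Then $u'-u=-R_0(E)F$, and $F=Qu+V'(u'-u)$.
This gives the equation and the bound in $\cY$.
Moreover, $\Gamma_EF=(T'(E)-T(E))\check\nu$.

For $0<r\leq1$, we average $\nu$ over the balls of radius $r$ in $M_E$.
Namely, we replace the unit mass at each $\xi$ by the normalized restriction of $\mu_E$ to the ball around $\xi$.
The resulting density $\phi_r$ satisfies
$$
\|\phi_r\|_{L^2(M_E)}\leq\kappa r^{-(d-1)/2},\qquad
\|\check\nu-\Gamma_E^*\phi_r\|_{\cX}\leq\kappa r^{\delta},
$$
because $|e^{ix\cdot\xi}-e^{ix\cdot\xi'}|\leq2|x|^{\delta}|\xi-\xi'|^{\delta}$.
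Therefore
$$
\|\Gamma_EF\|\leq\kappa\big(r^{-(d-1)/2}\|\hS(E)-\hS'(E)\|+r^{\delta}\big).
$$
Optimizing in $r$, we obtain the lemma.
\qed

\section{Determination of the potential}

\subsection{Generalized eigenfunctions supported in a half-space}
We put
$$
q_n=\|Q_n\|_Y,\qquad\epsilon_n=\|V_n\|_Y+\|V'_n\|_Y .
$$
Both are $O(\la n\ra^{-1-2\delta})$ by (\ref{eq_layer}).
Since $a(\theta_0)=0$, the circle $\{(\theta_0,k)\ ;\ k\in\T\}$ lies in $M_0$.
For $m\in\Z$, let
\begin{equation}\label{eq_vm}
v^{(m)}(x)=\frac1{2\pi}\int_{\T}e^{-imk}e^{i(z\cdot\theta_0+nk)}dk=\delta_{n,m}e^{iz\cdot\theta_0},\qquad
u^{(m)}=(1+G^+V)^{-1}v^{(m)} .
\end{equation}
The following estimate is the core of the proof.

\begin{lemma}\label{lem_strip}
Suppose that $F,f^+,f^-\in\cY$ satisfy
\begin{equation}\label{eq_F}
F+V'G^{\pm}F=Qu^{(m)}+f^{\pm}
\end{equation}
for both signs.
Put $D=A(G^+F-G^-F)_{m+1}$.
Then
$$
q_m\leq\|D\|_Y+\kappa\big(\|f^+\|_{\cY}+\|f^-\|_{\cY}\big)+\kappa\,\epsilon_m\sum_{n>m}q_n ,
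$$
where $\kappa$ is independent of $m$, and depends on $V$ and $V'$ only through $K$.
\end{lemma}

Proof.
We write $u=u^{(m)}$ and $\beta=\|f^+\|_{\cY}+\|f^-\|_{\cY}$.
We shall use (\ref{eq_norms}), (\ref{eq_layer}) and Theorem \ref{thm_green} (1) without further mention.
The equation $u=v^{(m)}-G^+Vu$ gives
$$
\|V_nu_n\|_Y\leq\epsilon_n\delta_{n,m}+\kappa\epsilon_n\sum_{j<n}\|V_ju_j\|_Y .
$$
By Lemma \ref{lem_gron}, $V_nu_n=0$ for $n<m$, and $\sum_n\|V_nu_n\|_Y\leq\kappa\epsilon_m$.
Therefore
\begin{equation}\label{eq_um}
u_n=0\ \ (n<m),\qquad u_m=e^{iz\cdot\theta_0},\qquad\|u_n\|_X\leq\kappa\epsilon_m\ \ (n>m).
\end{equation}

First we use (\ref{eq_F}) with the sign $+$.
For $n<m$,
$$
\|F_n\|_Y\leq\|f_n^+\|_Y+\kappa\epsilon_n\sum_{j<n}\|F_j\|_Y .
$$
Hence Lemma \ref{lem_gron} gives
\begin{equation}\label{eq_below}
\sum_{n<m}\|F_n\|_Y\leq\kappa\beta .
\end{equation}
On the layer $m$, the same equation then shows that $\|F_m-Q_me^{iz\cdot\theta_0}\|_Y\leq\kappa\beta$.
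Thus
\begin{equation}\label{eq_on}
q_m\leq\|F_m\|_Y+\kappa\beta .
\end{equation}

Next we use (\ref{eq_F}) with the sign $-$.
For $n>m$, it follows from (\ref{eq_um}) that
$$
\|F_n\|_Y\leq\kappa\epsilon_mq_n+\|f_n^-\|_Y+\kappa\epsilon_n\sum_{j>n}\|F_j\|_Y .
$$
By Lemma \ref{lem_gron},
\begin{equation}\label{eq_above}
\sum_{n>m}\|F_n\|_Y\leq\kappa\epsilon_m\sum_{n>m}q_n+\kappa\beta .
\end{equation}

Finally, since $Ag_1^+=1$,
\begin{equation}\label{eq_D}
D=F_m+\sum_{n<m}Ag^+_{m+1-n}F_n-\sum_{n>m+1}Ag^-_{m+1-n}F_n .
\end{equation}
The operators $Ag_j^{\pm}$ are contractions in $Y$.
Hence $\|F_m\|_Y\leq\|D\|_Y+\sum_{n\neq m}\|F_n\|_Y$.
Combining this with (\ref{eq_below})-(\ref{eq_above}), we obtain the lemma.
\qed

\subsection{Uniqueness}

\begin{theorem}\label{thm_main}
Let $d\geq2$, and let $V$ and $V'$ satisfy (B).
Suppose that $\hS(E_j)=\hS'(E_j)$ for a sequence of regular energies $E_j\to0$.
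Then $V=V'$.
In particular, $V=V'$ if the scattering operators coincide, or if $d$ is odd and $\hS(0)=\hS'(0)$.
\end{theorem}

Proof.
Let $E=E_j$ with large $j$, and let $v=e^{ix\cdot\xi}$ with $\xi\in M_E$.
We apply Lemma \ref{lem_data} to the unit mass at $\xi$.
Then $\Gamma_EF=0$.
By Theorem \ref{thm_green} (2), the function $w=R_0(E)F$ equals both $G_E^+F$ and $G_E^-F$.
Since $F=Qu-V'w$, we have $(1+G_E^{\pm}V')w=G_E^{\pm}Qu$.
Therefore
$$
(1+G_E^+V')^{-1}G_E^+Q(1+G_E^+V)^{-1}v=(1+G_E^-V')^{-1}G_E^-Q(1+G_E^+V)^{-1}v .
$$

The function $h$ has no local extremum on $M_0$.
So every point of $M_0$ is the limit of a sequence of points in $M_{E_j}$.
The map $\xi\mapsto e^{ix\cdot\xi}$ is continuous with values in $\cX$.
Letting $j\to\infty$ and using Theorem \ref{thm_green} (3) and Lemma \ref{lem_inv}, we obtain
\begin{equation}\label{eq_key}
(1+G^+V')^{-1}G^+Q(1+G^+V)^{-1}v=(1+G^-V')^{-1}G^-Q(1+G^+V)^{-1}v
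\end{equation}
for $v=e^{ix\cdot\xi}$ with any $\xi\in M_0$.
By (\ref{eq_vm}), the equality (\ref{eq_key}) also holds for $v=v^{(m)}$.

For $v=v^{(m)}$, we now denote by $w$ the common value in (\ref{eq_key}), and we put $F=Qu^{(m)}-V'w\in\cY$.
Then $G^+F=G^-F=w$.
Thus Lemma \ref{lem_strip} applies with $f^{\pm}=0$ and $D=0$, and it gives
$$
q_m\leq\kappa\,\epsilon_m\sum_{n>m}q_n,\qquad m\in\Z .
$$
By Lemma \ref{lem_gron}, $q_m=0$ for all $m$.
Hence $Q=0$.

If the scattering operators coincide, then $\hS(E)=\hS'(E)$ for almost every small $E$, so the hypothesis is satisfied.
If $d$ is odd, the constant sequence $E_j=0$ is allowed.
\qed

\subsection{Stability at one energy}

\begin{theorem}\label{thm_stab}
Let $d\geq3$ be odd.
There exist $\kappa,\vartheta>0$, depending only on $d$, $K$ and $\rho$, such that
$$
\|V-V'\|_{\ell^\infty}\leq\kappa\,\|\hS(0)-\hS'(0)\|^{\vartheta}
$$
for all $V$ and $V'$ satisfying (B).
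\end{theorem}

Proof.
The potentials satisfying (B) form a compact set in the norm $\|\la x\ra^{\rho'}V\|_{\ell^\infty}$, where $\rho'$ is slightly smaller than $\rho$.
The operators $G^{\pm}V$ and $R_0(0)V$ on $\cX$ depend continuously on $V$ in this norm.
Hence the inverses in Lemma \ref{lem_inv} at $E=0$ are uniformly bounded.

Put $\eta=\|\hS(0)-\hS'(0)\|\leq\kappa$.
By (\ref{eq_vm}), $v^{(m)}=\check\nu_0$ for a measure $\nu_0$ on $M_0$ with $|\nu_0|=1$.
Let $F$ be given by Lemma \ref{lem_data}, so that $\|F\|_{\cY}\leq\kappa$ and $\|\Gamma_0F\|\leq\kappa\eta^{\vartheta_1}$.
By (\ref{eq_GR}), $F$ satisfies (\ref{eq_F}) with
$$
f^{\pm}=-2\pi i\,V'\Gamma_0^*\chi_{\pm}\Gamma_0F,\qquad\|f^{\pm}\|_{\cY}\leq\kappa\eta^{\vartheta_1}.
$$
It remains to estimate $D$.
By (\ref{eq_diff}), in the coordinates $(\theta,k)$,
$$
|\widehat D(\theta)|\leq\frac12\sum_{\pm}\big|\widehat F\big(\theta,\pm\pi/2-\alpha(\theta)\big)\big| .
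$$
Since $|a|\leq d$, the formula (\ref{eq_mu}) gives $\|\widehat D\|_{L^2}\leq\kappa\|\Gamma_0F\|\leq\kappa\eta^{\vartheta_1}$.
On the other hand, (\ref{eq_D}) shows that $|\widehat D|\leq\sum_n|\widehat F_n|$.
Using (\ref{eq_layer}) with a slightly smaller exponent than $p$, we see that $\widehat D$ is bounded in $L^r$ for some $r>p'$.
By interpolation, $\|D\|_Y\leq\kappa\eta^{\vartheta_2}$ for some $\vartheta_2\in(0,\vartheta_1]$.

Now Lemma \ref{lem_strip} and the a priori bound on $q_m$ give
$$
q_m\leq\kappa\min\{\eta^{\vartheta_2},\la m\ra^{-1-\delta}\}+\kappa\,\epsilon_m\sum_{n>m}q_n .
$$
The sum over $m$ of the first term on the right-hand side is at most $\kappa\eta^{\vartheta}$, where $\vartheta=\vartheta_2\delta/(1+\delta)$.
By Lemma \ref{lem_gron} and (\ref{eq_norms}), $\|Q\|_{\ell^\infty}\leq\sum_mq_m\leq\kappa\eta^{\vartheta}$.
\qed

\appendix
\section{An integral estimate}

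\begin{lemma}\label{lem_app}
Let $d\geq3$ and $1\leq q<2$.
Then
$$
\sup_{|E|\leq1/2}\int_{\T^{d-1}}\big|E^2-4|a(\theta)|^2\big|^{-q/2}d\theta<\infty .
$$
\end{lemma}

Proof.
We have $|a(\theta)|=|w(\xi)|$, where $w(\xi)=\sum_{j=1}^de^{i\xi_j}$.
Let $\varrho$ be the image in ${\bf C}$ of the Haar measure on $\T^d$ under $w$.
We claim that $\varrho$ has a density in $L^r$ on the disc $|w|<1/2$, for every $r<\infty$.

If $d=3$, the critical points of $w$ are the triples of collinear unit vectors.
Hence the critical values satisfy $|w|\in\{1,3\}$, and the density is bounded on the disc.
If $d\geq4$, the Fourier transform of $\varrho$ is $J_0(|y|)^d=O(\la y\ra^{-2})$, $y\in\R^2$, where $J_0$ is the Bessel function.
The claim then follows from the Hausdorff-Young inequality.

The integrand is bounded where $|a|\geq1/2$.
For the remaining part, we choose $r$ so large that $r'=r/(r-1)$ satisfies $qr'<2$.
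By H\"older's inequality, this part is at most a constant times
$$
\Big(\int_{|w|<1/2}\big|E^2-4|w|^2\big|^{-qr'/2}dw\Big)^{1/r'}
=\Big(\frac\pi4\int_0^1|E^2-t|^{-qr'/2}dt\Big)^{1/r'},
$$
which is bounded uniformly in $E$.
\qed

\begin{thebibliography}{99}

\bibitem{An} K. Ando, Inverse scattering theory for discrete Schr\"odinger operators on the hexagonal lattice, Ann. Henri Poincar\'e {\bf 14} (2013), 347-383.

\bibitem{AIM} K. Ando, H. Isozaki and H. Morioka, Inverse scattering for Schr\"odinger operators on perturbed lattices, Ann. Henri Poincar\'e {\bf 19} (2018), 3397-3455.

\bibitem{AIM2} K. Ando, H. Isozaki and H. Morioka, A remark on the absence of eigenvalues in continuous spectra for discrete Schr\"odinger operators on periodic lattices, arXiv:2411.03577.

\bibitem{BS} A. Boutet de Monvel and J. Sahbani, On the spectral properties of discrete Schr\"odinger operators: the multi-dimensional case, Rev. Math. Phys. {\bf 11} (1999), 1061-1078.

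\bibitem{CM} E. B. Curtis and J. A. Morrow, The Dirichlet to Neumann map for a resistor network, SIAM J. Appl. Math. {\bf 51} (1991), 1011-1029.

\bibitem{EW} V. Enss and R. Weder, The geometrical approach to multidimensional inverse scattering, J. Math. Phys. {\bf 36} (1995), 3902-3921.

\bibitem{Es} M. S. Eskina, The direct and the inverse scattering problem for a partial difference equation, Soviet Math. Dokl. {\bf 7} (1966), 193-197.

\bibitem{Fa1} L. D. Faddeev, Uniqueness of the solution of the inverse scattering problem, Vestnik Leningrad Univ. {\bf 11} (1956), 126-130.

\bibitem{Fa2} L. D. Faddeev, Inverse problem of quantum scattering theory II, J. Soviet Math. {\bf 5} (1976), 334-396.

\bibitem{GL} S. Ganguly and W. Liu, Sharp decay thresholds for eigenvalues of discrete Schr\"odinger operators on $\Z^2$, arXiv:2609.15908.

\bibitem{GN} P. G. Grinevich and R. G. Novikov, Transparent potentials at fixed energy in dimension two. Fixed-energy dispersion relations for the fast decaying potentials, Comm. Math. Phys. {\bf 174} (1995), 409-446.

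\bibitem{Is} M. I. Isaev, Exponential instability in the inverse scattering problem on the energy interval, Funct. Anal. Appl. {\bf 47} (2013), 187-194.

\bibitem{IK} H. Isozaki and E. Korotyaev, Inverse problems, trace formulae for discrete Schr\"odinger operators, Ann. Henri Poincar\'e {\bf 13} (2012), 751-788.

\bibitem{IM} H. Isozaki and H. Morioka, Inverse scattering at a fixed energy for discrete Schr\"odinger operators on the square lattice, Ann. Inst. Fourier {\bf 65} (2015), 1153-1200.

\bibitem{Ka} T. Kato, Wave operators and similarity for some non-selfadjoint operators, Math. Ann. {\bf 162} (1966), 258-279.

\bibitem{KKMS} T. Komatsu, N. Konno, H. Morioka and E. Segawa, Asymptotic properties of generalized eigenfunctions for multi-dimensional quantum walks, Ann. Henri Poincar\'e {\bf 23} (2022), 1693-1724.

\bibitem{LMT} W. Liu, R. Matos and J. N. Treuer, Sharp decay rate for eigenfunctions of perturbed periodic Schr\"odinger operators, arXiv:2409.10387.

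\bibitem{Mo} H. Morioka, Generalized eigenfunctions and scattering matrices for position-dependent quantum walks, Rev. Math. Phys. {\bf 31} (2019), 1950019.

\bibitem{Ni} L. P. Nizhnik, Inverse Scattering Problems for Hyperbolic Equations (in Russian), Naukova Dumka, Kiev, 1991.

\bibitem{No} R. G. Novikov, The inverse scattering problem at fixed energy for the three-dimensional Schr\"odinger equation with an exponentially decreasing potential, Comm. Math. Phys. {\bf 161} (1994), 569-595.

\bibitem{RST} S. Richard, A. Suzuki and R. Tiedra de Aldecoa, Quantum walks with an anisotropic coin II: scattering theory, Lett. Math. Phys. {\bf 109} (2019), 61-88.

\bibitem{Su} A. Suzuki, Asymptotic velocity of a position-dependent quantum walk, Quantum Inf. Process. {\bf 15} (2016), 103-119.

\bibitem{TT} T. Tao and C. Thiele, Nonlinear Fourier analysis, arXiv:1201.5129.

\bibitem{Ya} D. R. Yafaev, Mathematical Scattering Theory: General Theory, Transl. Math. Monogr. {\bf 105}, Amer. Math. Soc., Providence, 1992.

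\end{thebibliography}

\end{document}
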